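\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tY}{\widetilde{Y}}

\title{On homotopically surjective word maps in prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a word in the commutator subgroup of the free group on two generators. Klyachko and Thom showed that if $w$ lies outside the third term of the lower central series, then for all large primes $p$ every map homotopic to the word map $\PU(p)\times\PU(p)\to\SU(p)$ is surjective. They expected the same to hold for every non-trivial word. We determine exactly which words have this property: they are those lying outside the fourth term of the lower central series. In particular the second Engel word has the property and the third does not. As a consequence we determine the contents for which all two-variable equations with coefficients in $\SU(p)$ can be solved in $\SU(p)$ once $p$ is large. The positive half of the result comes from a $K$-theoretic criterion valid in any number of variables. The negative half combines an equivariant deformation away from $p$ with a non-equivariant one at $p$.
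\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

An equation with coefficients in a group $H$ is an element of the free product of $H$ with a free group, and its \emph{content} is the word obtained by deleting the coefficients. Gerstenhaber and Rothaus~\cite{GR} observed that if $H$ is a compact connected Lie group, then the homotopy class of the map defined by an equation depends only on its content. By computing degrees they showed that an equation has a solution in $H$ whenever some variable has non-zero exponent sum.

Klyachko and Thom~\cite{KT} took this method beyond the abelianisation. Let $F$ be the free group on $x$ and $y$, with lower central series $\gamma_1=F$, $\gamma_{m+1}=[F,\gamma_m]$. The value of a word $w\in\gamma_2$ on two matrices is unchanged when they are multiplied by scalars, so $w$ defines a map
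\[
 w\colon \PU(n)\times\PU(n)\longrightarrow \SU(n).
\]
We say that $w$ is \emph{homotopically surjective on $\PU(n)$} if every map homotopic to this one is surjective. Klyachko and Thom proved that $w$ is homotopically surjective on $\PU(p)$, for a prime $p$, whenever $w\notin\gamma_3\gamma_2^p$. They raised the problem of treating words deeper in the lower central series. They expected every non-trivial word to be homotopically surjective for large $n$, possibly subject to divisibility restrictions on $n$. See \cite[section~1.2]{KT} and \cite[section~4]{ThomICM}.

\subsection{Statement of the main result}

We solve this problem for large prime values of $n$. The theorem of Klyachko and Thom extends by exactly one step.

\begin{theorem}\label{thm:main}
Let $w\in\gamma_2$ and let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] If $w\notin\gamma_4\gamma_2^p$, then $w$ is homotopically surjective on $\PU(p)$.
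\item[(b)] If $w\in\gamma_4$ and $p\geq 29$, then $w$ is not homotopically surjective on $\PU(p)$.
\end{enumerate}
\end{theorem}

The group $\gamma_2/\gamma_4$ is free abelian, so a word outside $\gamma_4$ satisfies the hypothesis of (a) for all but finitely many $p$. For equations this gives the following dichotomy.

\begin{theorem}\label{thm:equations}
Let $w\in F$.
\begin{enumerate}
\item[(a)] If $w\notin\gamma_4$, then for all but finitely many primes $p$, every equation with content $w$ and coefficients in $\SU(p)$ has a solution in $\SU(p)$.
\item[(b)] If $w\in\gamma_4$, then for every prime $p\geq29$, some equation with content $w$ and coefficients in $\SU(p)$ has no solution in $\SU(p)$.
\end{enumerate}
\end{theorem}

Part (a) of Theorem~\ref{thm:main} is a case of a criterion for words in any number of variables, Theorem~\ref{thm:criterion}. With more variables that criterion reaches arbitrarily far down the lower central series; see Example~\ref{ex:multilinear}.

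\subsection{Remarks on the proof}

The argument of~\cite{KT} shows that the top mod $p$ cohomology class of $\SU(p)$ has non-zero pullback. For part (a) we use the top class in $K$-theory instead. There conjugation acts through flat line bundles, and the pullback is controlled by a product of Fox derivatives.

Part (b) requires an actual deformation, which we construct separately at $p$ and away from $p$. Away from $p$ we may replace $\PU(p)$ by $\SU(p)$. Conjugation is then free on the fibre over a non-trivial central element, so the only obstruction to removing this fibre equivariantly is a signed count of orbits. An umkehr map shows that the count is zero. At $p$, the group $\SU(p)$ is a product of $p-1$ spheres. We show that each coordinate of the word map is null-homotopic on a large subcomplex. A diagonal approximation then moves the word map into the fat wedge of the spheres. Both deformed maps are rationally trivial, and this allows us to glue them.

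\subsection{Relation to earlier work}

Elkasapy and Thom~\cite{ET} proved that a word outside the second derived subgroup of $F$ is surjective on $\SU(n)$ whenever $n$ has no small prime factors. They also proved that the Engel words
\[
 e_1=[x,y],\qquad e_{k+1}=[e_k,y]
\]
are surjective on every $\SU(n)$. For primes $p\geq29$, Theorem~\ref{thm:main} shows that $e_k$ is homotopically surjective on $\PU(p)$ if and only if $k\leq2$. Thus the expectation of Klyachko and Thom fails for $e_3$, even under a divisibility restriction of the kind used in~\cite{ET}. Thom~\cite{ThomLaws} constructed non-trivial words with arbitrarily small image on a given $\SU(n)$, but these depend on $n$.

Solvability in a larger group is a different matter. For that we refer to Nitsche and Thom~\cite{NT} and to the recent proof of Howie's conjecture~\cite{OpenAI}.

We do not treat composite $n$. Nor do we decide the weaker expectation in~\cite{KT}, that a non-trivial word map is not null-homotopic for large $n$.

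\subsection{Organisation of the paper}

Section~\ref{sec:ktheory} proves the $K$-theoretic criterion and part (a) of Theorem~\ref{thm:main}. Sections~\ref{sec:away} and~\ref{sec:atp} construct the deformations away from $p$ and at $p$. Section~\ref{sec:gluing} combines them to prove part (b). Section~\ref{sec:equations} deduces Theorem~\ref{thm:equations}.

\subsection{Notation and conventions}

Throughout, $p$ is an odd prime, and
\[
 S=\SU(p),\qquad G=\PU(p),\qquad Y=G\times G,\qquad \tY=S\times S.
\]
The dimension $d=p^2-1$ of $S$ is even. We write $\zeta\in S$ for the scalar matrix $e^{2\pi i/p}$, and $S^\circ=S\setminus\{\zeta\}$. Since $S$ is a connected group, a map to $S$ is homotopic to a non-surjective map if and only if it is homotopic to a map into $S^\circ$. The group $G$ acts on powers of $S$ by conjugation, and $T\subset G$ is the diagonal torus. Commutators are $[a,b]=aba^{-1}b^{-1}$. For localisation of nilpotent groups and spaces we refer to~\cite{HMR}.

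\section{A criterion from $K$-theory}\label{sec:ktheory}

In this section $w$ lies in the commutator subgroup of the free group on $x_1,\ldots,x_k$, so that it defines a map $w\colon G^k\to S$. Homotopical surjectivity is defined as before. We write
\[
 \partial_iw\in\Z[t_1^{\pm1},\ldots,t_k^{\pm1}]
\]
for the abelianised Fox derivative of $w$ with respect to $x_i$.

\begin{theorem}\label{thm:criterion}
Suppose that for some $i$ the product
\begin{equation}\label{eq:product}
 \prod_{j=1}^{p-1}(\partial_iw)(t_1^j,\ldots,t_k^j)
\end{equation}
is non-zero in $\F_p[t_1,\ldots,t_k]/(t_1^p-1,\ldots,t_k^p-1)$. Then $w$ is homotopically surjective on $\PU(p)$.
\end{theorem}

\subsection{Conjugation and flat line bundles}

Let $\beta_j\in K^{-1}(S)$ be the class of the representation $\Lambda^j\C^p$. By Hodgkin's theorem~\cite{Hodgkin}, $K^*(S)$ is the exterior algebra on $\beta_1,\ldots,\beta_{p-1}$. These classes are primitive, so $u\mapsto u^*\beta_j$ takes pointwise products of maps to sums.

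The product $\beta=\beta_1\cdots\beta_{p-1}$ restricts to zero on $S^\circ$. Indeed, its Chern character is a product of $p-1$ primitive classes, and so lies in $H^d(S;\Q)$. The cohomology of $S^\circ$ vanishes in degree $d$ and is torsion-free, so the Chern character is injective on $K^*(S^\circ)$.

Let $L$ be the line bundle over $G$ obtained from $S\times\C$ by identifying $(\tilde a\zeta,v)$ with $(\tilde a,\zeta v)$. The multiplication of $G$ pulls $L$ back to $L\boxtimes L$, and $c_1(L)$ generates $H^2(G;\Z)=\Z/p$. Let $\lambda_i\in K^0(G^k)$ be the class of $L$ on the $i$-th factor.

\begin{lemma}\label{lem:conjugation}
For maps $a\colon Z\to G$ and $u\colon Z\to S$ from a finite complex,
\[
 (aua^{-1})^*\beta_j=[a^*L]^j\cdot u^*\beta_j .
\]
\end{lemma}

\begin{proof}
The formula $(\tilde a,v)\mapsto\tilde av$ defines an isomorphism from $a^*L^j\otimes\Lambda^j\C^p$ to the trivial bundle with fibre $\Lambda^j\C^p$. It carries the automorphism $1\otimes\Lambda^ju$ to $\Lambda^j(aua^{-1})$.
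\end{proof}

\begin{lemma}\label{lem:independent}
The $p^k$ monomials $\lambda_1^{m_1}\cdots\lambda_k^{m_k}$ with $0\leq m_i<p$ are linearly independent in $K^0(G^k)/p$.
\end{lemma}

\begin{proof}
They are distinct modulo $p$, because their first Chern classes are distinct in $H^2(G^k;\Z)=(\Z/p)^k$. The group $K^0(G^k)/p$ embeds in $K^*(G^k;\F_p)$. By the K\"unneth theorem the latter is a $\Z/2$-graded Hopf algebra over $\F_p$. The monomials are distinct group-like elements of it, and are therefore independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Define $f\colon G^k\times S\to S$ by
\[
 f(g,s)=w(g_1,\ldots,sg_i,\ldots,g_k).
\]
Moving the occurrences of $s$ to the left gives
\[
 f(g,s)=\Bigl(\prod_l a_l(g)\,s^{\varepsilon_l}\,a_l(g)^{-1}\Bigr)\,w(g),
\]
where the $a_l$ are words and $\sum_l\varepsilon_la_l$ is the Fox derivative of $w$ with respect to $x_i$. By Lemma~\ref{lem:conjugation},
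\[
 f^*\beta_j=(\partial_iw)(\lambda_1^j,\ldots,\lambda_k^j)\otimes\beta_j+w^*\beta_j\otimes1
\]
in $K^*(G^k)\otimes K^*(S)$. The coefficient of $\beta$ in $f^*\beta$ is therefore the product~\eqref{eq:product} evaluated at the $\lambda_i$. This is non-zero by Lemma~\ref{lem:independent}. Thus $f$ is not homotopic to a map into $S^\circ$. Since $f$ factors through $w$, neither is $w$.
\end{proof}

\subsection{Leading forms}

Put $\xi_i=t_i-1$. The ring in Theorem~\ref{thm:criterion} becomes the graded ring $\F_p[\xi_1,\ldots,\xi_k]/(\xi_1^p,\ldots,\xi_k^p)$, and the substitution $t_i\mapsto t_i^j$ sends $\xi_i$ to $j\xi_i$ plus terms of higher degree. Let $q$ be the lowest non-zero homogeneous part of $\partial_iw$ in this ring. Then the theorem applies as soon as
\begin{equation}\label{eq:fedder}
 q^{p-1}\notin(\xi_1^p,\ldots,\xi_k^p).
\end{equation}
This is the condition in Fedder's criterion for $F$-purity of a hypersurface~\cite{Fedder}.

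On the commutator subgroup $\partial_i$ is a homomorphism, and for $u$ in that subgroup
\begin{equation}\label{eq:fox}
 \partial_i[g,u]=(\bar g-1)\,\partial_iu,
\end{equation}
where $\bar g$ is the monomial determined by the word $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $x_1=x$ and $x_2=y$, and put $c=[x,y]$. Modulo $\gamma_4$ we can write
\[
 w\equiv c^{a}\,[x,c]^{b_1}\,[y,c]^{b_2},
\]
and by hypothesis $p$ does not divide all of $a,b_1,b_2$. We have $\partial_1c=-\xi_2$ and $\partial_2c=\xi_1$. By~\eqref{eq:fox}, modulo terms of degree at least three,
\[
 \partial_1w\equiv-\xi_2(a+b_1\xi_1+b_2\xi_2),\qquad
 \partial_2w\equiv\xi_1(a+b_1\xi_1+b_2\xi_2).
\]
If $p\nmid a$, then $q=a\xi_1$ satisfies~\eqref{eq:fedder}. If $p\mid a$ and $p\nmid b_2$, then $q=\xi_1(b_1\xi_1+b_2\xi_2)$ has $q^{p-1}\equiv(\xi_1\xi_2)^{p-1}$, so~\eqref{eq:fedder} holds again. In the remaining case we use $\partial_1w$ in the same way.
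\end{proof}

\begin{example}\label{ex:multilinear}
The word $w=[x_k,[\ldots,[x_2,x_1]\ldots]]$ has $\partial_1w=\xi_2\cdots\xi_k$. It is therefore homotopically surjective on $\PU(p)$ for every $k\geq2$ and every odd prime $p$.
\end{example}

\section{The deformation away from $p$}\label{sec:away}

We now return to two variables, and consider the word map on the universal cover $\tY$ of $Y$. This section proves the following result.

\begin{proposition}\label{prop:away}
If $w\in\gamma_3$, then $w\colon\tY\to S$ is homotopic to a map $f'\colon\tY\to S^\circ$ whose composite with the rationalisation $S^\circ\to S^\circ_{\Q}$ is null-homotopic.
\end{proposition}

Cohomology in this section has rational coefficients. The $T$-fixed set of a power $S^m$ consists of tuples of diagonal matrices, and it has the same total Betti number as $S^m$. By the localisation theorem (see~\cite{AP}) the action is equivariantly formal. It follows that $H_G^*(S^m)\to H^*(S^m)$ is surjective, and that both maps
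\begin{equation}\label{eq:injective}
 H_G^*(S^m)\longrightarrow H_T^*(S^m)\longrightarrow H_T^*\bigl((S^m)^T\bigr)
\end{equation}
are injective.

\subsection{Counting orbits by an umkehr map}

Let $\tY^{\mathrm{irr}}\subset\tY$ be the open set of irreducible pairs. It is connected, since its complement has codimension at least two, and $G$ acts freely on it. Thus $B=\tY^{\mathrm{irr}}/G$ is a connected oriented manifold of dimension $d$.

To count orbits we will regard Borel constructions on powers of $S$ as fibrewise closed manifolds and use the umkehr maps between them. Umkehr maps of this kind are developed by Hepworth and Lahtinen~\cite{HL}. We need only their finite-dimensional form, which is given by Poincar\'e duality.

\begin{lemma}\label{lem:equivariant}
If $w\in\gamma_3$, then $w\colon\tY\to S$ is $G$-homotopic to a map $f'\colon\tY\to S^\circ$, by a homotopy that is constant outside a compact subset of $\tY^{\mathrm{irr}}$.
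\end{lemma}

\begin{proof}
Since $[u,v]^{-1}=[vuv^{-1},v^{-1}]$, we can write $w=\prod_{i=1}^g[u_i,v_i]$ with $g\geq1$, $u_i\in\gamma_2$ and $v_i\in F$. Then $w=\mu\circ U$, where
\[
 U=(u_1,v_1,\ldots,u_g,v_g)\colon\tY\longrightarrow S^{2g}
\]
and $\mu\colon S^{2g}\to S$ is the product of commutators.

Put $M=\mu^{-1}(\zeta)$. If a tuple in $M$ preserves a subspace of dimension $r$, then taking determinants on that subspace gives $\zeta^r=1$. So every tuple in $M$ is irreducible. It follows that $\zeta$ is a regular value of $\mu$ (see \cite[section~3]{Goldman}) and that $G$ acts freely on $M$. Thus $M/G$ is a closed oriented manifold, and $U^{-1}(M)$ is a compact subset of $\tY^{\mathrm{irr}}$.

Equivariant maps out of $\tY^{\mathrm{irr}}$ are sections of bundles over $B$. We can therefore perturb $U$ equivariantly, near $U^{-1}(M)$, to a map $U'$ transverse to $M$. Then $(\mu U')^{-1}(\zeta)$ is a finite union of free orbits $O_1,\ldots,O_r$. Each is cooriented by the orientation of $S$, and so carries a sign $\varepsilon_i$.

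We claim that $\sum_i\varepsilon_i=0$. Choose a closed oriented free $G$-manifold $P$ whose connectivity exceeds $\dim(M/G)$, for instance a Stiefel manifold. For a $G$-space $Z$ write $Z_P=P\times_GZ$. Consider the equivariant map
\[
 U_0=(1,v_1,\ldots,1,v_g)\colon\tY\longrightarrow S^{2g}.
\]
It agrees with $U$ on $\tY^T$, because the $u_i$ are trivial on commuting pairs. By~\eqref{eq:injective}, the maps $U_0$ and $U'$ agree on $G$-equivariant cohomology. By the Leray--Hirsch theorem, $H^*((S^{2g})_P)$ is generated over $H^*(P/G)$ by equivariant classes. So the two maps of closed oriented manifolds
\[
 U_0,\ U'\colon\tY_P\longrightarrow(S^{2g})_P
\]
agree on cohomology, and hence have the same umkehr map.

The image of $U_0$ is disjoint from $M_P$. Therefore $U'_!(1)=(U_0)_!(1)$ restricts to zero on $M_P$. We can also compute this restriction by transversality. The projection $\pi\colon M_P\to M/G$ is a bundle with fibre $P$, and $U'$ maps $(O_i)_P$ diffeomorphically onto the fibre over a point $z_i$. Up to an overall sign, the restriction is
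\[
 \pi^*\Bigl(\sum_i\varepsilon_i[z_i]\Bigr),
\]
where $[z_i]$ is the top-degree class dual to $z_i$. By the choice of $P$, the map $\pi^*$ is injective. Evaluating on the fundamental class of $M/G$ proves the claim.

Finally, regard $\mu U'$ as a section of the bundle over $B$ with fibre $S$. Choose a compact connected codimension zero submanifold $C\subset B$ containing the points $O_i/G$ in its interior. The pair $(S,S^\circ)$ is $(d-1)$-connected, and $\pi_d(S,S^\circ)=\Z$. So there is a single obstruction to deforming the section over $C$, relative to $\partial C$, into the subbundle with fibre $S^\circ$. It lies in $H^d(C,\partial C;\Z)=\Z$, the coefficients being untwisted because $G$ is connected. It equals the intersection number $\pm\sum_i\varepsilon_i$, which is zero.
\end{proof}

\subsection{Rational triviality}

\begin{proof}[Proof of Proposition~\ref{prop:away}]
Let $f'$ be as in Lemma~\ref{lem:equivariant}. It sends $\tY^T$ to $1\in S^\circ$. Write $Z_{hT}=ET\times_TZ$. Extend the exterior generators of $H^*(S)$ to equivariant classes. These define a map
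\[
 \eta\colon S_{hT}\longrightarrow E=\prod_{j=2}^pK(\Q,2j-1)
\]
whose restriction to $S$ is a rational equivalence. Let $\Phi$ and $\Psi$ be the homotopy fibres of the restrictions of $\eta$ to $S^\circ$ and $S^\circ_{hT}$. There is a fibration $\Phi\to\Psi\to BT$. The fixed point $1$ gives a section $\sigma\colon BT\to S^\circ_{hT}$, and this lifts to $\Psi$ because $BT$ has no odd cohomology.

Rationally, $\Phi$ is the homotopy fibre of $S^\circ\to S$. Excision in the path fibration of $S$ therefore gives
\begin{equation}\label{eq:fibre}
 \widetilde H^*(\Phi)\cong H^{*-d+1}(\Omega S).
\end{equation}
This is concentrated in odd degrees. By parity and the existence of a section, the Serre spectral sequence of $\Psi\to BT$ collapses. So every class in $\widetilde H^*(\Phi)$ extends to an odd class on $\Psi$.

On $(\tY^T)_{hT}$ the map $f'_{hT}$ factors through $\sigma$. By~\eqref{eq:injective} it follows that $\eta\circ f'_{hT}$ is null-homotopic. Choose a lift $\ell\colon\tY_{hT}\to\Psi$ of $f'_{hT}$. On $(\tY^T)_{hT}$ this lift factors through the pullback of $\Psi$ along $\sigma$. That pullback is equivalent to $BT\times\Omega E$, which has no odd cohomology. Using~\eqref{eq:injective} again, we see that $\ell^*$ kills all odd classes. Restricting to fibres over $BT$, we obtain a lift $\ell_0\colon\tY\to\Phi$ of $f'$ that is zero on reduced cohomology.

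It remains to see that $\ell_0$ is rationally null-homotopic. By~\eqref{eq:fibre}, the first two non-zero reduced groups of $\Phi$ are one-dimensional and lie in degrees $d-1$ and $d+1$. So in degrees at most $2d$, the minimal model of $\Phi$ has a generator for each basis element of $\widetilde H^*(\Phi)$ and just one further generator. This has degree $2d-1$ and kills the product of the first two classes. Since $\dim\tY=2d$, the only remaining obstruction lies in $H^{2d-1}(\tY)\cong H_1(\tY)=0$.
\end{proof}

\section{The deformation at $p$}\label{sec:atp}

We use two theorems of Serre~\cite{Serre}. The first says that $S$ is $p$-locally equivalent to
\[
 \Pi=\prod_{j=2}^p\mathbb S^{2j-1}_{(p)},
\]
where $\mathbb S^m$ denotes the $m$-sphere. The second says that
\begin{equation}\label{eq:serre}
 \pi_D\bigl(\mathbb S^{2j-1}_{(p)}\bigr)=0
 \quad\text{if } D\leq2j+4p-8 \text{ and } D\neq2j-1,\ 2j+2p-4 .
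\end{equation}
Let $\Pi^\circ\subset\Pi$ be the fat wedge, where at least one coordinate is the basepoint. The goal of this section is the following.

\begin{proposition}\label{prop:atp}
Let $w\in\gamma_4$ and $p\geq29$. There are a $p$-localisation $\theta\colon S\to\Pi$ and a map $f_p\colon Y\to\Pi^\circ$ such that $f_p$ is homotopic to $\theta\circ w$ as a map to $\Pi$, and the composite of $f_p$ with $\Pi^\circ\to\Pi^\circ_\Q$ is null-homotopic.
\end{proposition}

\subsection{A central series}

Taking the line spanned by the first column of a matrix defines a fibre bundle
\[
 \rho\colon Y\longrightarrow\CP^{p-1}\times\CP^{p-1}.
\]
Let $Y_m$ be the preimage of the $2m$-skeleton of the standard cell structure. Thus $Y_{-1}=\emptyset$ and $Y_{2p-2}=Y$. Triangulate $Y$ so that these semialgebraic sets are subcomplexes. Let $X$ be the $(4p-4)$-skeleton of $Y$, and put $X_m=X\cap Y_m$. Quotienting by the empty set means adding a basepoint.

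The circle bundle $\U(p)\to G$ is pulled back from the Hopf bundle over $\CP^{p-1}$. Hence \emph{on each $X_m\setminus X_{m-1}$ the two projections $x,y\colon Y\to G$ lift to $\U(p)$.}

Let $S_\infty=\bigcup_N\SU(\C^p\otimes\C^N)$, containing $S$ as the term $N=1$. Conjugation on the factor $\C^p$ extends the action of $G$ from $S$ to $S_\infty$. Let $\Omega$ be the homotopy fibre of $S\to S_\infty$, that is, the group of paths in $S_\infty$ from a point of $S$ to $1$. It is equivalent to the loop space of the Stiefel manifold $W=S_\infty/S$. The use of this fibration to study groups of maps into unitary groups goes back to Hamanaka and Kono~\cite{HK}.

A word in $F$ defines a map $X\to G$. So $F$ acts, by pointwise conjugation, on groups of maps from subcomplexes of $X$ to $S$, $S_\infty$ or $\Omega$.

\begin{lemma}\label{lem:trivial}
For every $m$, the group $F$ acts trivially on
\[
 [X_m/X_{m-1},S_\infty]\qquad\text{and on}\qquad[X_m/X_{m-1},\Omega]_{(p)} .
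\]
\end{lemma}

\begin{proof}
Every class has a representative with compact support in $X_m\setminus X_{m-1}$. On it, a word acts as conjugation by a map to $\U(p)$. The first group is a subgroup of $K^{-1}(X_m,X_{m-1})$, where conjugation by a unitary-valued map is trivial.

The integral cohomology of $W$ is the subalgebra of $H^*(S_\infty;\Z)$ generated by the primitive classes $z_{2i+1}$ with $i\geq p$. Consider the resulting map
\[
 W\longrightarrow\prod_{i=p}^{2p-2}K(\Z,2i+1).
\]
It is an isomorphism on $p$-local homology through degree $4p-2$: the first omitted generator, and the first reduced power of a fundamental class, both have degree $4p-1$. The suspension of $X_m/X_{m-1}$ has dimension at most $4p-3$. So an element of the second group is determined by the pullbacks of the $z_{2i+1}$ along its adjoint.

Conjugation $\U(p)\times S_\infty\to S_\infty$ pulls the primitive class $z_{2i+1}$ back to $1\otimes z_{2i+1}$. The same then holds for the action $\U(p)\times W\to W$, also relative to the basepoint of $W$. Hence the pullbacks are unchanged by conjugation.
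\end{proof}

\begin{definition}
For $m\geq1$, consider the topological group of pairs $(f,h)$ in which
\begin{itemize}
\item $f\colon X\to S$ is a map equal to $1$ on $X_{m-2}$;
\item $h$ is a homotopy in $S_\infty$ from $f|X_{m-1}$ to $1$, constant on $X_{m-2}$.
\end{itemize}
We write $\Gamma_m$ for its group of path components. It carries an action of $F$.
\end{definition}

The group $[X/X_{m-2},S]$ is finitely generated and nilpotent~\cite{Whitehead}. By the exact sequence of a homotopy fibre, $\Gamma_m$ is a central extension of one of its subgroups by a finitely generated abelian group. So $\Gamma_m$ is finitely generated and nilpotent as well.

\begin{lemma}\label{lem:series}
If $w\in\gamma_4$, then for some integer $k$ prime to $p$ the class of $w^k|X$ lies in the image of $\Gamma_3\to[X,S]$.
\end{lemma}

\begin{proof}
There is an $F$-equivariant sequence of homomorphisms
\begin{equation}\label{eq:exact}
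 \Gamma_{m+1}\longrightarrow\Gamma_m\longrightarrow
 [X_m/X_{m-1},S_\infty]\times[X_{m-1}/X_{m-2},\Omega].
\end{equation}
The first map restricts $h$. The second sends $(f,h)$ to the class of $f|X_m$ with its null-homotopy $h$ on $X_{m-1}$, and to the class of $h$ viewed as a map to $\Omega$.

This sequence is exact. The composite is clearly trivial. If the class of $h$ vanishes, then by homotopy extension we can deform $(f,h)$ until $f=1$ and $h$ is constant on $X_{m-1}$. If the other class vanishes too, then $f|X_m$ is null-homotopic in $S_\infty$ relative to $X_{m-1}$. This gives a preimage in $\Gamma_{m+1}$.

Localisation of nilpotent groups is exact. Let $I_m$ be the image of $(\Gamma_m)_{(p)}$ in $[X,S]_{(p)}$. By~\eqref{eq:exact} and Lemma~\ref{lem:trivial}, if $a\in I_m$ and $g\in F$, then $(g\cdot a)a^{-1}\in I_{m+1}$. On $X_0$ a word in $\gamma_2$ is a product of commutators of maps to $\U(p)$, so it is null-homotopic in $S_\infty$. Thus $\gamma_2$ maps into $I_1$. Consequently $\gamma_3$ maps into $I_2$ and $\gamma_4$ maps into $I_3$, which is the assertion.
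\end{proof}

\subsection{Null-homotopies of the coordinates}

Fix $w\in\gamma_4$ and $k$ as in Lemma~\ref{lem:series}. Choose a based $p$-localisation $\theta_0\colon S\to\Pi$, and put $\theta(s)=\theta_0(s^k)$. This is again a $p$-localisation. Let
\[
 w_j\colon Y\longrightarrow\mathbb S^{2j-1}_{(p)},\qquad 2\leq j\leq p,
\]
be the coordinates of $\theta\circ w=\theta_0\circ w^k$.

The \emph{level} of a cell of $Y$ is the least $m$ for which it lies in $Y_m$. Let $A_j\subset Y$ be the subcomplex consisting of the cells whose level $m$ and dimension $D$ satisfy at least one of the following:
\begin{itemize}
\item $D\leq2j-2$;
\item $m\leq2$ and $D\leq2j+2p-5$;
\item $m\leq1$ and $D\leq2j+4p-8$.
\end{itemize}

\begin{lemma}\label{lem:coordinates}
The restriction of $w_j$ to $A_j$ is null-homotopic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:series} and homotopy extension, $w^k$ is homotopic to a map $f\colon Y\to S$ such that $f=1$ on $X_1$ and $f|X_2$ is null-homotopic in $S_\infty$ relative to $X_1$. We replace $w_j$ by the corresponding coordinate of $\theta_0f$, and construct a null-homotopy relative to $A_j\cap X_1$.

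The dimension $D$ of a cell of $A_j$ outside $X_1$ satisfies either $D\leq2j+2p-5$ or $4p-3\leq D\leq2j+4p-8$. Since $2j+2p-4\leq4p-4$, it follows from~\eqref{eq:serre} that the only obstruction is the pullback of the fundamental class, in
\[
 H^{2j-1}(A_j,A_j\cap X_1;\Z_{(p)}).
\]
All $(2j-1)$-cells of $A_j$ lie in $X_2$. So this group injects into
\[
 H^{2j-1}(A_j\cap X_2,A_j\cap X_1;\Z_{(p)}).
\]
There the obstruction is the pullback along $f$ of a reduced cohomology class of $S$. Every such class extends to $S_\infty$, so the pullback vanishes by the choice of $f$.
\end{proof}

\subsection{Moving the diagonal}

\begin{lemma}\label{lem:diagonal}
Suppose $p\geq29$. The diagonal $Y\to\prod_{j=2}^pY$ is homotopic to a map $(\delta_2,\ldots,\delta_p)$ such that, for each $z\in Y$, we have $\delta_j(z)\in A_j$ for at least two values of $j$.
\end{lemma}

\begin{proof}
Deform the diagonal of $\CP^{p-1}\times\CP^{p-1}$ to a cellular map, and lift the homotopy along $\prod\rho$. This moves the diagonal of $Y$ into the subcomplex of product cells whose levels sum to at most $2p-2$. Now apply cellular approximation within that subcomplex. The image of the resulting map lies in product cells whose factors have levels $m_j$ and dimensions $D_j$ satisfying
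\[
 \sum_jm_j\leq2p-2,\qquad\sum_jD_j\leq2d .
\]

Suppose that for one such cell there is a set $J$ of $p-2$ indices for which the $j$-th factor is not in $A_j$. For $j\in J$ put $r_j=D_j-(2j-1)$. By the definition of $A_j$ we have $r_j\geq0$ always, $r_j\geq2p-3$ if $m_j=2$, and $r_j\geq4p-6$ if $m_j\leq1$. In every case
\[
 r_j\geq\tfrac23(2p-3)(3-m_j).
\]
Summing over $J$ gives
\[
 \sum_{j\in J}r_j\geq\tfrac23(2p-3)(p-4).
\]
On the other hand $\sum_{j=2}^p(2j-1)=d$, and the term omitted from $J$ is at most $2p-1$. Therefore
\[
 \sum_{j\in J}r_j\leq d+2p-1=p^2+2p-2 .
\]
Together these give $p^2-28p+30\leq0$, which is false for $p\geq29$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:atp}]
By Lemma~\ref{lem:coordinates} we may deform each $w_j$ so that it sends $A_j$ to the basepoint. Put
\[
 f_p=(w_2\delta_2,\ldots,w_p\delta_p).
\]
This map is homotopic to $\theta\circ w$. By Lemma~\ref{lem:diagonal}, at each point of $Y$ at least two of its coordinates are the basepoint.

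The rationalisation of $\Pi^\circ$ is the fat wedge of the rational spheres. These spheres are Eilenberg--Mac Lane spaces. Since $w\in\gamma_2$, it kills the primitive classes of $H^*(S;\Q)$, as one checks on the finite cover $\tY$. So each coordinate of $f_p$ is rationally null-homotopic. First contract the coordinate with $j=2$. This homotopy stays in the fat wedge, because at every point one of the other coordinates is the basepoint. Once that coordinate is constant, the others can be contracted within the fat wedge too.
\end{proof}

\section{Gluing the two deformations}\label{sec:gluing}

We use two standard facts about a simply connected space $Z$ of finite type; see \cite[Chapter~II]{HMR}. First, $Z$ is the homotopy pullback of
\[
 Z_{(p)}\longrightarrow Z_\Q\longleftarrow Z[1/p].
\]
Second, two maps from a finite connected complex to $Z$ are homotopic if they become homotopic in both $Z_{(p)}$ and $Z[1/p]$.

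\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $\theta$ and $f_p$ from Proposition~\ref{prop:atp}. The pair $(\Pi,\Pi^\circ)$ is $(d-1)$-connected, and $S^\circ$ is equivalent to a complex of dimension less than $d$. So $\theta|S^\circ$ deforms to a map $S^\circ\to\Pi^\circ$. This induces an isomorphism on $p$-local homology, and so identifies $\Pi^\circ$ with $S^\circ_{(p)}$. Thus $f_p\colon Y\to S^\circ_{(p)}$ is a rationally trivial lift of the $p$-localisation of $w$.

The covering $\tY\to Y$ has degree $p^2$, and its deck transformations are homotopic to the identity. It is therefore a $\Z[1/p]$-homology equivalence, and induces bijections on homotopy classes of maps to $S^\circ[1/p]$, $S[1/p]$ and $S^\circ_\Q$. By Proposition~\ref{prop:away} we obtain a rationally trivial lift $Y\to S^\circ[1/p]$ of the localisation of $w$ away from $p$.

The two lifts are homotopic in $S^\circ_\Q$, since both are null-homotopic there. They therefore come from a single map $f\colon Y\to S^\circ$. As maps to $S$, the maps $f$ and $w$ become homotopic in $S_{(p)}$ and in $S[1/p]$. Hence $w$ is homotopic to $f$, which misses $\zeta$.
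\end{proof}

\section{Equations with coefficients}\label{sec:equations}

It remains to pass between homotopy classes and equations. One implication in the next proposition is the observation underlying~\cite{GR} and~\cite{KT}. The other rests on an approximation property, a continuous analogue of the theorem of Maurer and Rhodes~\cite{MR} on polynomial functions on finite simple groups.

\begin{proposition}\label{prop:equations}
A word $w\in\gamma_2$ is homotopically surjective on $\PU(p)$ if and only if every equation with content $w$ and coefficients in $S$ has a solution in $S$.
\end{proposition}

\begin{proof}
An equation with content $w$ has exponent sums zero, so it defines a map $Y\to S$. Moving its coefficients to $1$ gives a homotopy to $w$. If $w$ is homotopically surjective, this map takes the value $1$.

For the converse, let $\mathcal W$ be the uniform closure of the group of maps $Y\to S$ defined by equations with trivial content. We claim that $\mathcal W$ contains every null-homotopic map. Write $\mathfrak s$ for the Lie algebra of $S$, and let $\mathfrak l$ be the set of continuous maps $\phi\colon Y\to\mathfrak s$ with $\exp(t\phi)\in\mathcal W$ for all real $t$. By the Trotter product and commutator formulae, $\mathfrak l$ is a closed Lie subalgebra. It contains the maps $v$, $\Ad(x)v$ and $\Ad(y)v$ for $v\in\mathfrak s$. It is also invariant under conjugation by constants.

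The adjoint representation is absolutely irreducible, so the operators $\Ad(s)$ span $\operatorname{End}(\mathfrak s)$. It follows that $\mathfrak l=A\otimes\mathfrak s$ for a closed subspace $A\subset C(Y,\mathbb R)$. Taking brackets shows that $A$ is a subalgebra. It contains the constants and the matrix entries of $\Ad(x)$ and $\Ad(y)$, and these separate the points of $Y$. By the Stone--Weierstrass theorem, $A=C(Y,\mathbb R)$. Every null-homotopic map is a finite product of exponentials, so the claim follows.

Now suppose that $w$ is homotopic to a map $f$ missing $\zeta$. Then $fw^{-1}\in\mathcal W$. Since $Y$ is compact, there is an equation $v$ with trivial content such that $vw$ still misses $\zeta$. The equation $\zeta^{-1}vw=1$ has content $w$ and no solution in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
If $w\notin\gamma_2$, then some variable has non-zero exponent sum, and the theorem of Gerstenhaber and Rothaus~\cite{GR} applies for every $p$. If $w\in\gamma_2$, combine Theorem~\ref{thm:main} with Proposition~\ref{prop:equations}.
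\end{proof}

\end{document}
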